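\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\alb}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\trace}{\mathrm{tr}}
\newcommand{\nup}{\mathrm{n}}
\newcommand{\Repu}{\mathsf{Rep\,C}_5}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[From the Albert algebra to $K_{10}$ via Clifford relations]
{From the Albert algebra to Kac's Jordan superalgebra via Clifford relations
in characteristic $5$}
\author{Claude}
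\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Elduque, Etingof and Kannan that, in
characteristic $5$, the Albert algebra with a suitable automorphism of order $5$
semisimplifies to Kac's ten-dimensional Jordan superalgebra $K_{10}$.

The Jordan blocks of the automorphism are read off from one identity among Clifford
generators, and the multiplication table of $K_{10}$ then comes out of the
associativity of the trace form. Neither machine computations nor the structure theory
of Jordan superalgebras are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

In \cite{EEK}, Elduque, Etingof and Kannan proved that Kac's Jordan superalgebra
$K_{10}$, over an algebraically closed field of characteristic $5$, is the
semisimplification of the Albert algebra $\alb$ with respect to an automorphism
$\sigma$ of order $5$. This accounts for McCrimmon's discovery \cite{McC05} that, in
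this characteristic only, $K_{10}$ behaves like the Jordan algebra of a cubic form.
Semisimplification had been used before by Kannan \cite{Kan} to construct exceptional
Lie superalgebras, and by Daza-Garc\'{\i}a, Elduque and Sayin \cite{DES} to construct
composition superalgebras.

The proof in \cite{EEK}, which is the only one we know of, builds $\sigma$ from the
triality description of $\mathrm{Spin}(8)$ and finds its Jordan blocks with SageMath.
The odd part of the resulting superalgebra is identified by a theorem of Jacobson on
Jordan bimodules, and simplicity is checked with a second machine computation. A
characterization of $K_{10}$ among simple Jordan superalgebras, due to Racine and
Zel'manov, finishes the argument.

\smallskip

All these steps can be replaced by two observations. The first is that, on the Peirce
$\frac12$-space of a primitive idempotent, $(\sigma-1)^2$ is Clifford multiplication by
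a nonzero isotropic vector, up to an invertible factor commuting with it. This gives the
Jordan blocks. The second is that the trace form expresses the product of two odd
elements in terms of the action of the even part. This gives the multiplication table of
$K_{10}$ itself, so no characterization is needed. No two specific octonions are ever
multiplied, and the ground field need not be algebraically closed.

The theorem, the automorphism, and the formulas for the semisimplified product are due
to \cite{EEK}, where it is also noted that $\sigma$ lies in $\mathrm{Spin}(5)$ and that
the odd part is a Clifford module. Explicit quaternionic and exterior models of the odd
part of $K_{10}$ were given by McCrimmon \cite{McC05}. Our other tools are classical: the
Clifford action on a Peirce space \cite{Jac68}, Schur's lifting of permutations to a
Clifford algebra \cite{Sch11}, and the bilinear form that a unipotent isometry induces
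on the heads of its Jordan blocks \cite{SS70}. What is needed from these sources is
proved below.

\smallskip

Section \ref{se:Rep} describes the semisimplified product, and Section \ref{se:Albert}
recalls the Albert algebra. The Jordan blocks of $\sigma$ are found in Section
\ref{se:order5}, and the isomorphism with $K_{10}$ is obtained in Section \ref{se:K10}
(Theorem \ref{th:K10}). No result of \cite{EEK} is used. Numbered references to that
paper follow its arXiv version.

\smallskip

In what follows, \emph{$\FF$ is an arbitrary field of characteristic $5$}, and all
vector spaces are finite-dimensional.

\section{From algebras in \texorpdfstring{$\Repu$}{Rep C5} to superalgebras}
\label{se:Rep}

Let $\sigma$ generate the cyclic group $\mathsf{C}_5$, put $\delta=\sigma-1$, and let
$L_i$ be the module with a single Jordan block of length $i$. The Verlinde category
$\Ver_5$ is the quotient of $\Repu$ by the tensor ideal of negligible morphisms, that
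is, of those $\varphi$ with $\trace(\varphi\psi)=0$ for every morphism $\psi$ in the
opposite direction. We take for granted its basic description (see \cite{EtOs,Ost20}),
which involves only Jordan blocks and is the same over any $\FF$:
\begin{itemize}
\item $L_5\cong 0$, while $L_1,\ldots,L_4$ are simple and pairwise nonisomorphic. An
endomorphism of one of these four modules is negligible exactly when it is not
invertible.
\item $L_4\otimes L_4\cong L_1$, with braiding $-1$. Once such an isomorphism is fixed,
the functor $X\subo\oplus X\subuno\mapsto X\subo\oplus(X\subuno\otimes L_4)$ identifies
the category $\sVec$ of vector superspaces with a symmetric tensor subcategory of
$\Ver_5$.
\end{itemize}
An algebra in $\Repu$ whose blocks have lengths $1$, $4$ and $5$ thus becomes a
superalgebra, its \emph{semisimplification}. To compute it, fix a generator $t$ of $L_4$
and note the following.
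\begin{enumerate}
\item[(a)] An endomorphism of $L_4$ is a polynomial in $\delta$, so its class in
$\Ver_5$ is the scalar by which it acts on $L_4/\delta L_4$.
\item[(b)] An invariant bilinear form $\beta$ on $L_4$ amounts to a morphism
$y\mapsto\beta(\cdot,y)$ from $L_4$ to $L_4^*\cong L_4$. It is negligible exactly when
this morphism kills the socle $\FF\delta^3t$. The linear form $\beta(\cdot,\delta^3t)$
is invariant, so it vanishes on $\delta L_4$. Hence the class of $\beta$ is determined
by the scalar $\beta(t,\delta^3t)$.
\end{enumerate}
We identify $L_4\otimes L_4$ with $L_1$ by the class with $\beta(t,\delta^3t)=1$.

\begin{lemma}\label{le:product}
Let $\cA=B\oplus S\oplus W$ be an algebra in $\Repu$, where $B$, $S$ and $W$ are sums of
copies of $L_1$, $L_4$ and $L_5$ respectively. Denote by $\pi_B,\pi_S$ the projections,
and by $[x]$ the class of $x\in S$ in $M=S/\delta S$. The semisimplification of $\cA$
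has even part $B$, odd part $M$, and product
\begin{equation}\label{eq:product}
\begin{aligned}
b\diamond b'&=\pi_B(bb'),& b\diamond[x]&=[\pi_S(bx)],\\
[x]\diamond[y]&=\pi_B\bigl(x\,\delta^3(y)\bigr),\qquad& [x]\diamond b&=[\pi_S(xb)].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Identify $M$ with any vector space complement of $\delta S$ in $S$, and $M\otimes L_4$
with $S$ through $x\otimes\delta^it\mapsto\delta^ix$. In $\Ver_5$ we have $W\cong0$, and
the only components of the multiplication that can survive are $B\otimes B\to B$,
$B\otimes S\to S$, $S\otimes B\to S$ and $S\otimes S\to B$. The first is unchanged, the
next two are computed by (a), and the last by (b). This gives \eqref{eq:product}.
\end{proof}

Written on a complement $A\subuno$ of $\delta S$, the formulas \eqref{eq:product} are
those of \cite[Recipe 2.8]{EEK}. Every choice of $A\subuno$ therefore gives the same
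superalgebra, and we shall not need to make one.

\section{The Albert algebra}\label{se:Albert}

Let $\OO$ be the Cayley algebra, with standard basis $e_0=1,e_1,\ldots,e_7$, orthonormal
for its norm $\nup$. Write $\nup(a,b)=\nup(a+b)-\nup(a)-\nup(b)$. The Albert algebra is
\[
\alb=H_3(\OO)=\bigoplus_{i=1}^3\bigl(\FF E_i\oplus\iota_i(\OO)\bigr),
\]
where the $E_i$ are the diagonal orthogonal idempotents and the $\iota_i(\OO)$ are the
off-diagonal copies of $\OO$. In the normalization of \cite[(5.2)]{EKmon}, with indices
modulo $3$, its commutative product is given by
\begin{equation}\label{eq:Albert}
\begin{gathered}
E_i\cdot\iota_i(a)=0,\qquad E_j\cdot\iota_i(a)=\tfrac12\iota_i(a)\quad(j\ne i),\\
\iota_i(a)\cdot\iota_{i+1}(b)=\iota_{i+2}(\bar a\bar b),\qquad
\iota_i(a)\cdot\iota_i(b)=2\nup(a,b)(E_{i+1}+E_{i+2}).
\end{gathered}
\end{equation}
The trace form $T(x,y)=\trace(x\cdot y)$ is symmetric, nondegenerate and associative:
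$T(x\cdot y,z)=T(x,y\cdot z)$ (see \cite[Chapter 5]{SV00}). Put
\[
f=E_1,\quad e=E_2+E_3,\quad U=\FF(E_2-E_3)\oplus\iota_1(\OO),\quad
S=\iota_2(\OO)\oplus\iota_3(\OO).
\]
Then $\alb=\FF f\oplus\FF e\oplus U\oplus S$ is an orthogonal decomposition for $T$, and
$S\cdot S\subseteq\FF f\oplus\FF e\oplus U$. On $U$ the idempotents $f$ and $e$ act as
$0$ and $1$, and on $S$ both act as $\frac12$. For $u,u'\in U$ we have
$u\cdot u'=(u|u')e$, where $(\cdot|\cdot)$ is the symmetric bilinear form with
orthonormal basis $E_2-E_3,\frac12\iota_1(e_0),\ldots,\frac12\iota_1(e_7)$.

For $u\in U$ let $\gamma(u)$ be the operator $x\mapsto 2u\cdot x$ on $S$. It is
self-adjoint for $T$, and the \emph{Clifford relations} hold:
\begin{equation}\label{eq:Clifford}
\gamma(u)\gamma(u')+\gamma(u')\gamma(u)=2(u|u')\,\id.
\end{equation}
Indeed, $\gamma\bigl(\frac12\iota_1(a)\bigr)$ interchanges $\iota_2(\OO)$ and
$\iota_3(\OO)$, and its square is $\nup(a)\id$ because
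$(ba)\bar a=\nup(a)b=\bar a(ab)$. On these two subspaces $\gamma(E_2-E_3)$ acts as $-1$
and $1$ respectively.

\section{The order \texorpdfstring{$5$}{5} automorphism of
\texorpdfstring{$\alb$}{A}}\label{se:order5}

For $i=1,\ldots,5$, put $w_i=\frac12\iota_1(e_{i+2})$ and $\gamma_i=\gamma(w_i)$. The
$\gamma_i$ anticommute and have square $1$. Let $W$ be the span of the $w_i$, let $V$ be
its orthogonal complement in $U$, and let $B=\FF f\oplus\FF e\oplus V$. Then $B$ is a
six-dimensional subalgebra, and $\alb=B\oplus S\oplus W$ is an orthogonal decomposition.

Define a linear map $\sigma$ on $\alb$ as the identity on $B$, as the cycle
$w_1\mapsto w_2\mapsto\cdots\mapsto w_5\mapsto w_1$ on $W$, and on $S$ as
\begin{equation}\label{eq:g}
g=(\gamma_1-\gamma_2)(\gamma_2-\gamma_3)(\gamma_3-\gamma_4)(\gamma_4-\gamma_5).
\end{equation}
This is the map $\sigma$ of \cite[\S 5]{EEK}: by \eqref{eq:Albert}, the restrictions of
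$g$ to $\iota_2(\OO)$ and $\iota_3(\OO)$ are exactly the fourfold products that define
$\rho_u^+$ and $\rho_u^-$ there.

\begin{proposition}\label{pr:blocks}
The map $\sigma$ is an automorphism of $\alb$ of order $5$ that preserves $T$. Moreover,
$B\cong 6L_1$, $S\cong 4L_4$ and $W\cong L_5$.
\end{proposition}

\begin{proof}
Each factor in \eqref{eq:g} is self-adjoint with square $2$, and $2^4=1$. Hence $g^{-1}$
is the product of the same factors in reverse order, and it is the adjoint of $g$. So
$\sigma$ preserves $T$. By \eqref{eq:Clifford}, conjugation by $\gamma_i-\gamma_{i+1}$
sends $\gamma(u)$ to $-\gamma(s_iu)$, where $s_i$ is the reflection interchanging $w_i$
and $w_{i+1}$. Therefore $g\gamma(u)g^{-1}=\gamma(\sigma u)$, and $\sigma$ respects every
product with a factor in $B\oplus W$. It also respects the product of $x,y\in S$, since
this is determined by $T(a,x\cdot y)=T(a\cdot x,y)$ for $a\in B\oplus W$.

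Now expand \eqref{eq:g}. The only term with two repeated indices is
$\gamma_2\gamma_2\gamma_4\gamma_4=1$. The terms with one repeated index reduce to
$\pm\gamma_i\gamma_j$ with $i\ne j$. The terms with no repeated index add up to
\[
\gamma_2\gamma_3\gamma_4\gamma_5-\gamma_1\gamma_3\gamma_4\gamma_5
+\gamma_1\gamma_2\gamma_4\gamma_5-\gamma_1\gamma_2\gamma_3\gamma_5
+\gamma_1\gamma_2\gamma_3\gamma_4=\gamma(w)\Gamma,
\]
where $w=w_1+\cdots+w_5$ and $\Gamma=\gamma_1\cdots\gamma_5$. Reversing the order of the
factors changes the sign of the terms $\gamma_i\gamma_j$ and fixes the others. Thus
$g+g^{-1}=2+2\gamma(w)\Gamma$, that is,
\begin{equation}\label{eq:key}
(g-1)^2=2g\,\gamma(w)\,\Gamma.
\end{equation}
Both $g$ and $\Gamma$ are invertible and commute with $\gamma(w)$, so $(g-1)^2$ has the
same kernel and the same image as $\gamma(w)$. But
\[
\gamma(w)^2=5=0\qquad\text{and}\qquad\gamma(w)\gamma_1+\gamma_1\gamma(w)=2,
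\]
which give $\ker\gamma(w)=\im\gamma(w)$. Hence $\ker(g-1)^2=\im(g-1)^2$. This says that
$g$ is unipotent and that all its Jordan blocks have length $4$. As $\dim S=16$, there
are four of them. Finally, $B$ is a trivial module and $W$ is the regular one, so
$\sigma$ has order $5$.
\end{proof}

\section{From the Albert algebra to \texorpdfstring{$K_{10}$}{K10}}\label{se:K10}

Kac's superalgebra $K_{10}$ \cite{Kac77,HK83} is given by the following table, whose
entries lie in $\mathbb{Z}[\frac12]$ (see \cite{RZ03}; we follow the notation of
\cite[\S 4]{GG18}). The even part has basis $e,f,v_1,\ldots,v_4$, with
\begin{equation}\label{eq:K00}
e^2=e,\qquad f^2=f,\qquad ev_i=v_i,\qquad v_1v_2=v_3v_4=2e.
\end{equation}
The odd part has basis $x_1,x_2,y_1,y_2$. Both $e$ and $f$ act on it as $\frac12$, and
the $v_i$ act by
\begin{equation}\label{eq:K01}
\begin{array}{c|cccc}
 &x_1&x_2&y_1&y_2\\ \hline
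v_1&0&0&x_2&-x_1\\
v_2&-y_2&y_1&0&0\\
v_3&0&x_1&y_2&0\\
v_4&x_2&0&0&y_1
\end{array}
\end{equation}
The odd elements multiply by
\begin{equation}\label{eq:K11}
\begin{gathered}
x_1x_2=v_1,\qquad y_1y_2=v_2,\qquad x_1y_2=v_3,\qquad x_2y_1=v_4,\\
x_1y_1=x_2y_2=e-3f.
\end{gathered}
\end{equation}
The products of basis elements that do not follow from these by supercommutativity are
zero.

By Lemma \ref{le:product} and Proposition \ref{pr:blocks}, the semisimplification of
$\alb$ is $(B\oplus M,\diamond)$, with $M=S/\delta S$ of dimension $4$. Here $B$ keeps
its product, and $b\diamond[x]=[x]\diamond b=[b\cdot x]$. The remaining product is
governed by the trace form.

\begin{lemma}\label{le:form}
The formula $\langle[x],[y]\rangle=\frac14T(x,\delta^3y)$ defines a nondegenerate
skew-symmetric form on $M$. For $b\in B$ and $m,m'\in M$,
\begin{equation}\label{eq:invariance}
\langle b\diamond m,m'\rangle=\langle m,b\diamond m'\rangle=\tfrac14T(b,m\diamond m').
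\end{equation}
\end{lemma}

\begin{proof}
The adjoint of $\delta$ is $\sigma^{-1}-1=-\sigma^{-1}\delta$. On $S$ we have
$\delta^4=0$, so the adjoint of $\delta^3$ is $-\sigma^{-3}\delta^3=-\delta^3$. Hence
$T(x,\delta^3y)$ is a skew-symmetric form on $S$, with radical $\ker\delta^3=\delta S$.
Multiplication by $b$ commutes with $\delta$, and $\pi_B$ is the orthogonal projection
onto $B$, so \eqref{eq:invariance} is the identity
$T(b\cdot x,\delta^3y)=T(x,b\cdot\delta^3y)=T(b,x\cdot\delta^3y)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.3]{EEK}}, for $\FF$ algebraically closed]\label{th:K10}
The semisimplification $(B\oplus M,\diamond)$ of the Albert algebra with respect to
$\sigma$ is isomorphic to Kac's Jordan superalgebra $K_{10}$.
\end{theorem}

\begin{proof}
Take an orthonormal basis $z_1,\ldots,z_4$ of $V$, and put
\[
v_1=z_1+2z_2,\qquad v_2=z_1-2z_2,\qquad v_3=z_3+2z_4,\qquad v_4=z_3-2z_4.
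\]
Then $e,f,v_1,\ldots,v_4$ is a basis of $B$ that multiplies as in \eqref{eq:K00}, and
$e,f$ act on $M$ as $\frac12$.

Let $p_i$ be the operator $m\mapsto v_i\diamond m$ on $M$. By \eqref{eq:Clifford},
\[
p_ip_j+p_jp_i=\begin{cases}1&\text{if $\{i,j\}=\{1,2\}$ or $\{3,4\}$,}\\
0&\text{otherwise.}\end{cases}
\]
Since $p_2$ and $p_4$ anticommute and have square zero, both kill some nonzero
$y_1\in M$. Put
\[
x_2=p_1y_1,\qquad y_2=p_3y_1,\qquad x_1=p_3p_1y_1.
\]
Moving $p_2$ and $p_4$ to the right with the relations above gives \eqref{eq:K01}. That
table shows that $x_1,x_2,y_1,y_2$ are nonzero, as each can be carried back to $y_1$.
They are eigenvectors of $(p_1p_2,\,p_3p_4)$ with the distinct eigenvalues
$(1,1),(1,0),(0,0),(0,1)$, so they form a basis of $M$.

The $p_i$ are self-adjoint for the skew-symmetric form of Lemma \ref{le:form}, so
$\langle p_im,m\rangle=0$ for all $m$. By \eqref{eq:K01}, this gives
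\[
\langle x_1,x_2\rangle=\langle y_1,y_2\rangle=\langle x_1,y_2\rangle
=\langle x_2,y_1\rangle=0.
\]
Also, $\langle x_2,y_2\rangle=\langle x_2,p_3y_1\rangle=\langle x_1,y_1\rangle$, and this
scalar $c$ is nonzero by nondegeneracy. Replacing $v_1,v_2$ by $c^{-1}v_1,cv_2$
preserves \eqref{eq:K00} and divides $x_1$ and $x_2$ by $c$, so we may assume $c=1$.

The nonzero values of $T$ on our basis of $B$ are $T(f,f)=1$, $T(e,e)=2$ and
$T(v_1,v_2)=T(v_3,v_4)=4$. Hence \eqref{eq:invariance} reads
\begin{multline*}
m\diamond m'=\langle m,m'\rangle(e+2f)
+\langle p_2m,m'\rangle v_1+\langle p_1m,m'\rangle v_2\\
+\langle p_4m,m'\rangle v_3+\langle p_3m,m'\rangle v_4.
\end{multline*}
This is skew-symmetric in $m$ and $m'$, and substituting \eqref{eq:K01} we obtain
\begin{gather*}
x_1\diamond x_2=v_1,\qquad y_1\diamond y_2=v_2,\qquad
x_1\diamond y_2=v_3,\qquad x_2\diamond y_1=v_4,\\
x_1\diamond y_1=x_2\diamond y_2=e+2f.
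\end{gather*}
Since $2=-3$ in $\FF$, this is \eqref{eq:K11}.
\end{proof}

\begin{remark}
The coefficient $2$ in $e+2f$ is the ratio $\trace(e)/\trace(f)$, which reflects that
$\alb$ has degree $3$. The table of $K_{10}$ has $-3$ in its place in every
characteristic. These two numbers agree only in characteristic $5$, as McCrimmon's
result leads one to expect.
\end{remark}

\begin{thebibliography}{McC05}

\bibitem[DES]{DES}
A.~Daza-Garc\'{\i}a, A.~Elduque, and U.~Sayin,
\emph{From octonions to composition superalgebras via tensor categories},
arXiv:2205.06559.

\bibitem[EEK]{EEK}
A.~Elduque, P.~Etingof, and A.S.~Kannan,
\emph{From the Albert algebra to Kac's ten-dimensional Jordan superalgebra via tensor
categories in characteristic $5$}, J. Algebra \textbf{666} (2025), 387--414;
arXiv:2404.01719.

\bibitem[EK13]{EKmon}
A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras},
Math. Surveys Monogr. \textbf{189}, Amer. Math. Soc., 2013.

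\bibitem[EO]{EtOs}
P.~Etingof and V.~Ostrik, \emph{On semisimplification of tensor categories}, in:
Representation Theory and Algebraic Geometry: A Conference Celebrating the Birthdays of
Sasha Beilinson and Victor Ginzburg, Springer.

\bibitem[GG18]{GG18}
F.A.~G\'omez-Gonz\'alez,
\emph{Wedderburn principal theorem for Jordan superalgebras I},
J. Algebra \textbf{505} (2018), 1--32; arXiv:1709.08465.

\bibitem[HK83]{HK83}
L.~Hogben and V.G.~Kac, \emph{Erratum} to \cite{Kac77},
Comm. Algebra \textbf{11} (1983), 1155--1156.

\bibitem[Jac68]{Jac68}
N.~Jacobson, \emph{Structure and representations of Jordan algebras},
Amer. Math. Soc. Colloq. Publ. \textbf{39}, 1968.

\bibitem[Kac77]{Kac77}
V.G.~Kac, \emph{Classification of simple $\mathbb{Z}$-graded Lie superalgebras and
simple Jordan superalgebras}, Comm. Algebra \textbf{5} (1977), 1375--1400.

\bibitem[Kan]{Kan}
A.S.~Kannan, \emph{New constructions of exceptional simple Lie superalgebras with integer
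Cartan matrix in characteristics $3$ and $5$ via tensor categories}, arXiv:2108.05847.

\bibitem[McC05]{McC05}
K.~McCrimmon, \emph{The splittest Kac superalgebra $K_{10}$}, Fields Institute Workshop
on Jordan Algebras and Related Fields, Ottawa, 2005.

\bibitem[Ost20]{Ost20}
V.~Ostrik, \emph{On symmetric fusion categories in positive characteristic},
Selecta Math. (N.S.) \textbf{26} (2020).

\bibitem[RZ03]{RZ03}
M.L.~Racine and E.I.~Zel'manov,
\emph{Simple Jordan superalgebras with semisimple even part},
J. Algebra \textbf{270} (2003), 374--444.

\bibitem[Sch11]{Sch11}
I.~Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe
durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. \textbf{139} (1911),
155--250.

\bibitem[SS70]{SS70}
T.A.~Springer and R.~Steinberg, \emph{Conjugacy classes}, in: Seminar on Algebraic Groups
and Related Finite Groups, Lecture Notes in Math. \textbf{131}, Springer, 1970.

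\bibitem[SV00]{SV00}
T.A.~Springer and F.D.~Veldkamp,
\emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\end{thebibliography}

\end{document}
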